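\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}_3}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short construction of time-periodic solutions for FSI]{A short construction of time-periodic weak solutions for a viscous fluid coupled to an elastic plate}
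\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of M\^{i}ndril\u{a} and Schwarzacher on time-periodic weak solutions for the three-dimensional Navier-Stokes equations coupled to a clamped, undamped plate. We use Galerkin modes that are fixed in space, and switch a mode off before the moving wall reaches its support. This gives an ordinary differential equation that satisfies the kinematic coupling exactly. One differential inequality and Brouwer's theorem provide a periodic orbit. Since the modes do not move, Hopf's classical compactness argument applies, and a single limit passage ends the proof. The problem is never decoupled or linearized, and the geometry is not mollified. The plate energy may contain the quartic membrane term.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid that is enclosed by an elastic wall and driven by a periodic force should be able to move periodically. For a three-dimensional incompressible fluid and a clamped plate, M\^{i}ndril\u{a} and Schwarzacher \cite{MS22} proved this in the class of weak solutions, for data small enough to keep the wall from touching itself. There are two difficulties. The fluid domain is unknown, and the energy balance over a period does not control the elastic energy.

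We give a simpler proof of their result (Theorem~\ref{thm:main}). Apart from textbook analysis and Brouwer's theorem, it uses only Bogovski\u{\i}'s right inverse of the divergence on a fixed planar domain.

\subsection{State of the art}
Weak solutions of the Cauchy problem were constructed in \cite{CDEG05,Gr08} for plates and in \cite{LR14,MuS22} for shells. Periodic strong solutions for a damped beam were found in \cite{Ca19}.

The proof in \cite{MS22} prescribes and mollifies the geometry, linearizes the convective term, and applies the Leray-Schauder theorem to a Galerkin system. After a first limit it restores the coupling by the Kakutani-Glicksberg-Fan theorem, and a second limit removes the mollification. Compactness is taken from the theory of the Cauchy problem. In \cite{MS23}, which treats linear shells, both fixed points are performed at the Galerkin level.

The simplest construction known to us is that of M\^{i}ndril\u{a} \cite{Mi26}, for a nonlinear plate over the two-dimensional torus. It needs only one Leray-Schauder argument, applied to a map on trajectories that solves a decoupled system in an artificially periodized geometry. The basis follows the domain by a Piola transform. The $L^2$ compactness of fluid and plate velocities, described there as the most demanding step, requires estimates for the time derivative of this transform and for the Galerkin projections.

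Our proof differs in three places.
\begin{enumerate}
\item The basis is not transported. Each mode is a fixed vector field, multiplied by a scalar switch that depends on the position of the plate. The discrete problem is fully coupled from the start.
\item The a-priori estimate is a single inequality $L'+\gamma L\le h(t)$. It gives an invariant topological ball for the period map.
\item Compactness follows from the Arzel\`a-Ascoli theorem for the moments against the fixed modes. We need no Aubin-Lions theorem on moving domains and no strong convergence of the plate velocity.
\end{enumerate}

Several ingredients are borrowed. Testing with a solenoidal extension of the displacement is the key idea of \cite{MS22}. Chueshov and Ryzhkova \cite{Ch10,CR13} used the corresponding perturbed energy for a linearized fluid in a fixed domain. Finding periodic flows as fixed points of a discrete period map is classical \cite{Pr63}. Splitting off an extension of the plate velocity and pushing the remainder into the domain is done in \cite{CDEG05,Gr08,LR14}. The compactness argument adapts that of Hopf \cite{Ho51}; see \cite{Mo14} for related interior arguments on moving domains. Activating basis functions according to the current domain is familiar from unfitted finite elements \cite{WRL20}, but we have not seen it used in an existence proof of this kind.

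\subsection{Moving domains}
We write $x=(x',z)\in\R^2\times\R$. Let $\Omega\subset\R^3$ be a bounded $C^4$ domain and $\omega\subset\R^2$ a bounded Lipschitz domain. Assume that $M=\overline\omega\times\{0\}\subset\partial\Omega$ and that the outer normal $\nu$ equals $\be$ on $M$. Put $\Gamma=\partial\Omega\setminus M$. Fix $\kappa>0$ so small that
\[
\overline\omega\times[-4\kappa,0)\subset\Omega,\qquad \big(\overline\omega\times(0,4\kappa]\big)\cap\overline\Omega=\emptyset .
\]
We shall construct solutions with $|\eta|<\kappa$, so nothing is lost by decreasing $\kappa$. Fix also $\theta\in C_c^\infty(-4\kappa,4\kappa)$ with $\theta=1$ on $[-\kappa,\kappa]$ and $|\theta'|\le 1/(2\kappa)$.

Functions on $\omega$ are extended by zero. If $\eta$ is continuous, vanishes on $\partial\omega$ and satisfies $|\eta|\le\kappa$, then
\[
\Phi_\eta(x',z):=(x',z+\theta(z)\eta(x'))
\]
is a homeomorphism of $\R^3$. The fluid domain is $\Omega_\eta:=\Phi_\eta(\Omega)$, and $\chi_\eta$ is its indicator function. Inside the cylinder $\overline\omega\times[-4\kappa,4\kappa]$ the domain is given by $z<\eta(x')$, and outside it coincides with $\Omega$. Its boundary is a null set, consisting of $\Gamma$ and the graph of $\eta$ over $\overline\omega$.

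Time runs through the circle $\T=\R/T\mathbb Z$, so all functions of $t\in\T$ are $T$-periodic. For time-dependent $\eta$ we put $Q_\eta:=\{(t,x):t\in\T,\ x\in\Omega_{\eta(t)}\}$.

\subsection{The Koiter elastic energy}
For a flat plate the Koiter energy has the form
\begin{equation}\label{eq:K}
K(\eta)=c_1\int_\omega|\nabla\eta|^4\,dx'+\mathcal A(\eta,\eta),\qquad \mathcal A(\eta,\eta)\ge c_0\norm{\nabla^2\eta}_{L^2(\omega)}^2 .
\end{equation}
Here $c_0>0$, $c_1\ge0$, and $\mathcal A$ is a bounded symmetric bilinear form on $H^2_0(\omega)$. This covers both the energy written down in \cite{MS22} and the linear plate $c_1=0$.

The functional $K$ is convex. Its derivative $K'$ is bounded on bounded sets. It is also weakly sequentially continuous, because $H^2_0(\omega)$ embeds compactly into $W^{1,4}(\omega)$. By Sobolev's inequality,
\begin{equation}\label{eq:sup}
c_0\norm{\eta}_\infty^2\le c_\omega K(\eta).
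\end{equation}

\subsection{The coupled system}
With the physical constants normalized as in \cite{MS22}, the problem is
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\bu+(\bu\cdot\nabla)\bu=\dv\sigma+\bff,\quad \dv\bu=0&\text{in }Q_\eta,\\
\partial_{tt}\eta+K'(\eta)=g-\sigma(t,x',\eta)(-\nabla\eta,1)\cdot\be&\text{in }\T\times\omega,\\
\bu(t,x',\eta(t,x'))=\partial_t\eta(t,x')\,\be&\text{in }\T\times\omega,\\
\bu=0\ \text{ on }\T\times\Gamma,\qquad \eta=0,\ \nabla\eta=0&\text{on }\T\times\partial\omega,
\end{cases}
\end{equation}
where $\sigma=\nabla\bu+\nabla\bu^T-pI$. Incompressibility makes $\int_\omega\eta\,dx'$ constant in time, and this constant $m$ is one of the data. We set
\[
E:=\frac12\int_{\Omega_\eta}|\bu|^2+\frac12\int_\omega|\partial_t\eta|^2+K(\eta),\qquad
C(\bff,g):=\norm{\bff}^2_{L^2(\T\times\R^3)}+\norm{g}^2_{L^2(\T\times\omega)} .
\]

\subsection{The main result}
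\begin{theorem}\label{thm:main}
There are constants $C_0,c>0$, depending only on $\Omega,\omega,\kappa,T$ and the elastic coefficients in \eqref{eq:K}, with the following property. Let $m\in\R$, $\bff\in L^2(\T\times\R^3)$ and $g\in L^2(\T\times\omega)$ satisfy
\[
m^2+C(\bff,g)\le C_0 .
\]
Then \eqref{eq:system} has a weak time-periodic solution $(\bu,\eta)$ in the sense of Definition~\ref{def:weak} with $\int_\omega\eta(t)\,dx'=m$ for all $t$. It satisfies
\begin{equation}\label{eq:bound}
\sup_{t\in\T}E(t)+\int_\T\norm{\bu}^2_{H^1(\Omega_{\eta(t)})}dt\le c\,\big(m^2+C(\bff,g)\big)
\end{equation}
and
\begin{equation}\label{eq:ineq}
\int_{Q_\eta}|\nabla\bu|^2\le\int_{Q_\eta}\bff\cdot\bu+\int_{\T\times\omega}g\,\partial_t\eta .
\end{equation}
\end{theorem}

\begin{remark}[The form of the estimate]
By \eqref{eq:bound}, the norms of $\bu$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ and of $\eta$ in $L^\infty_tH^2_x\cap W^{1,\infty}_tL^2_x$ are at most $c\sqrt{C_0}$. As $C_0$ is a fixed number, this is the bound $c(C_0+C_0^2)$ of \cite{MS22} after a change of $c$.
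\end{remark}

\begin{remark}[Stiff plates]
Smallness enters the construction only through \eqref{eq:small}. For $m=0$, that condition holds for arbitrary $\bff$ and $g$ once $c_0$ is large enough. So the observation of \cite{MS22} that stiff plates admit large forces is recovered as well.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains two elementary formulas and the notion of solution. In Section~\ref{sec:proof} we construct periodic Galerkin solutions and pass to the limit. The Appendix proves three auxiliary lemmas, none of which involves the equations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal a-priori estimates}
Let $\eta$ be smooth and compactly supported in $\omega$, with $|\eta|\le\kappa$. Let $\bu$ be smooth and solenoidal, with the boundary values in \eqref{eq:system}. For smooth $G$ we have
\begin{equation}\label{eq:volume}
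\int_{\Omega_\eta}G=\int_\Omega G+\int_\omega\int_0^{\eta}G\,dz\,dx'.
\end{equation}
Differentiation and the divergence theorem give the transport formula
\begin{equation}\label{eq:transport}
\frac{d}{dt}\int_{\Omega_\eta}G=\int_{\Omega_\eta}\partial_tG+\int_\omega G(t,x',\eta)\,\partial_t\eta=\int_{\Omega_\eta}\big(\partial_tG+\bu\cdot\nabla G\big).
\end{equation}
Every maximal vertical segment in $\Omega_\eta$ has its lower endpoint on $\Gamma$, where $\bu=0$. Integrating $\partial_z\bu$ along these segments, we obtain
\begin{equation}\label{eq:poincare}
\int_{\Omega_\eta}|\bu|^2+\int_\omega|\partial_t\eta|^2\le c(\Omega,\kappa)\int_{\Omega_\eta}|\nabla\bu|^2 .
\end{equation}
So the dissipation controls both kinetic energies. To control $K(\eta)$, we fix $\psi\in C_c^\infty(\omega)$ with $\int_\omega\psi=1$ and test with $(\Ext\zeta,\zeta)$, where $\zeta=\eta-m\psi$. Here $\Ext$ is the solenoidal extension of Lemma~\ref{lem:ext}, which does not depend on $\eta$. The computation is carried out in Proposition~\ref{prop:key}.

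\subsection{Spaces of time-periodic functions}
We denote by $L^2_0(\omega)$ the square integrable functions of mean zero, and by $\mathcal V(U)$ the solenoidal fields in $C_c^\infty(U;\R^3)$. The displacements belong to
\[
V_K:=L^\infty(\T;H^2_0(\omega))\cap W^{1,\infty}(\T;L^2(\omega)).
\]
By the Arzel\`a-Ascoli theorem, $V_K$ embeds compactly into $C(\T\times\overline\omega)$. Its elements are weakly continuous with values in $H^2_0(\omega)$.

Let $\eta\in H^2_0(\omega)$ with $|\eta|\le\kappa$. The boundary values of $\bq\in H^1(\Omega_\eta)$ are defined as the trace of $\bq\circ\Phi_\eta$ on $\partial\Omega$, which exists by Lemma~\ref{lem:flat}(a). We call $(\bq,\xi)$ \emph{compatible} if $\dv\bq=0$ and these boundary values are $\xi\be$ on $M$ and $0$ on $\Gamma$.

\subsection{The definition of weak time-periodic solutions}
Given $\eta\in V_K$ with $|\eta|\le\kappa$, a \emph{test pair} is a pair $(\bq,\xi)\in H^1(Q_\eta)\times V_K$ such that $\norm{\bq(t)}_{H^1(\Omega_{\eta(t)})}$ is essentially bounded and $(\bq(t),\xi(t))$ is compatible for a.e.\ $t$. This includes the test functions of \cite{MS22}, where $\bq$ is $C^1$ in time with values in $H^1$.

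\begin{definition}\label{def:weak}
A pair $(\bu,\eta)$ is a \emph{weak time-periodic solution} of \eqref{eq:system} if the following holds.
\begin{enumerate}
\item $\eta\in V_K$ and $\norm{\eta}_\infty<\kappa$.
\item The extension of $\bu$ by zero is weakly continuous from $\T$ to $L^2(\R^3)$, $\nabla\bu\in L^2(Q_\eta)$, and $(\bu(t),\partial_t\eta(t))$ is compatible for a.e.\ $t$.
\item $\Res(\bq,\xi)=0$ for every test pair, where
\begin{align*}
\Res(\bq,\xi):={}&\int_{Q_\eta}\big(-\bu\cdot\partial_t\bq+\nabla\bu:\nabla\bq-(\bu\cdot\nabla)\bq\cdot\bu-\bff\cdot\bq\big)\\
&+\int_\T\langle K'(\eta),\xi\rangle\,dt-\int_{\T\times\omega}\big(\partial_t\eta\,\partial_t\xi+g\xi\big).
\end{align*}
\end{enumerate}
\end{definition}
The convective term is integrable because $\bu\in L^2_tL^4_x$ by Lemma~\ref{lem:flat}(a).

\section{Proof of the main result}\label{sec:proof}

We put $K_0:=K(m\psi)$ and assume $\norm{m\psi}_\infty<\kappa$, which will follow from \eqref{eq:small}. Mollification gives smooth periodic forces $(\bff_n,g_n)\to(\bff,g)$ in $L^2$ with $C(\bff_n,g_n)\le C(\bff,g)$.

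\subsection{The construction of the Galerkin system}
Let $Y:=H^2_0(\omega)\cap L^2_0(\omega)$. Choose $\xi_1,\xi_2,\ldots\in Y\cap C_c^\infty(\omega)$ whose span is dense in $Y$, and hence in $L^2_0(\omega)$. Put
\[
Y_n:=\operatorname{span}\{\xi_1,\dots,\xi_n\},\qquad A_n:=\{\eta\in m\psi+Y_n:\norm{\eta}_\infty<\kappa\},\qquad X_n:=Y_n\times\R^n .
\]
Call a set $U\subset\R^3$ \emph{rational} if it is a finite union of open balls with rational centres and radii. There are countably many such sets. So we can choose nonzero fields $\bp_1,\bp_2,\ldots\in\mathcal V(\R^3)$ such that
\begin{equation}\label{eq:modes}
\text{for each rational $U$, the $\bp_k$ that lie in $\mathcal V(U)$ are $H^1$-dense in $\mathcal V(U)$.}
\end{equation}
The function
\[
d_k(\eta):=\dist\big(\supp\bp_k,\ \R^3\setminus\Omega_\eta\big)
\]
is Lipschitz for the supremum norm, because $\R^3\setminus\Omega_\eta=\Phi_\eta(\R^3\setminus\Omega)$. The sets $\{d_k=0\}$ and $\{d_k\ge1/n\}$ are therefore disjoint and relatively closed in $A_n$. For $k\le n$ choose a smooth \emph{switch} $\lambda_k^n:A_n\to[0,1]$ that equals $0$ on the first set and $1$ on the second. For $(\xi,b)\in X_n$ define
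\[
\Lambda_\eta(\xi,b):=\Ext\xi+\sum_{k=1}^nb_k\lambda^n_k(\eta)\bp_k,\qquad
|(\xi,b)|_\eta^2:=\int_{\Omega_\eta}|\Lambda_\eta(\xi,b)|^2+\int_\omega\xi^2+\frac1n|b|^2 .
\]
The sum over $k$ belongs to $\mathcal V(\Omega_\eta)$, so $(\Lambda_\eta(\xi,b),\xi)$ is compatible. Thanks to the term $\frac1n|b|^2$, the quadratic form $|\cdot|_\eta^2$ is positive definite even when modes are switched off. Let $\mathbb M(\eta)$ be its matrix with respect to a fixed Euclidean structure on $X_n$.

We look for $\eta(t)\in A_n$ and $a(t)\in\R^n$, and write
\[
y:=(\partial_t\eta,a),\qquad \bu:=\Lambda_\eta y .
\]
We require that, at each time, for all $(\xi,b)\in X_n$ and $\bq=\Lambda_\eta(\xi,b)$,
\begin{multline}\label{eq:galerkin}
\int_{\Omega_\eta}\Big(\big(\partial_t\bu+(\bu\cdot\nabla)\bu\big)\cdot\bq+\nabla\bu:\nabla\bq\Big)+\int_\omega\partial_{tt}\eta\,\xi+\langle K'(\eta),\xi\rangle+\frac1n(a'+a)\cdot b\\
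=\int_{\Omega_\eta}\bff_n\cdot\bq+\int_\omega g_n\xi .
\end{multline}
The coefficient of $y'$ in \eqref{eq:galerkin} is $\mathbb M(\eta)$. By \eqref{eq:volume}, all coefficients are smooth in $(t,\eta,y)$. So \eqref{eq:galerkin} is a first order system for $(\eta,y)\in A_n\times X_n$ with a smooth, $T$-periodic right-hand side. Its solutions satisfy \eqref{eq:transport} and \eqref{eq:poincare}. Derivatives of the switches occur only inside $\partial_t\bu$, and we shall never have to estimate them.

\subsection{The key estimate}
Put $\zeta:=\eta-m\psi$ and $\hat y:=(\zeta,0)\in X_n$, and define
\begin{gather*}
E_n:=\tfrac12|y|_\eta^2+K(\eta),\qquad L:=\tfrac12|y+\eps\hat y|_\eta^2+K(\eta),\\
D:=\int_{\Omega_\eta}|\nabla\bu|^2+\frac1n|a|^2,\qquad F:=\norm{\bff_n(t)}_{L^2(\R^3)}^2+\norm{g_n(t)}^2_{L^2(\omega)} .
\end{gather*}

\begin{proposition}\label{prop:key}
There are $\eps,\gamma\in(0,1]$ and $c_*\ge1$, depending only on $\Omega,\omega,\kappa$ and a lower bound for $c_0$, such that every solution of \eqref{eq:galerkin} satisfies
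\begin{equation}\label{eq:key}
L'+\gamma L\le c_*(F+K_0).
\end{equation}
\end{proposition}

\begin{proof}
We first test \eqref{eq:galerkin} with $y$. By \eqref{eq:transport},
\begin{equation}\label{eq:energy}
E_n'+D=\int_{\Omega_\eta}\bff_n\cdot\bu+\int_\omega g_n\partial_t\eta .
\end{equation}
By \eqref{eq:poincare} we have $|y|_\eta^2\le cD$, and so
\begin{equation}\label{eq:energy2}
E_n'+\tfrac12D\le cF .
\end{equation}
Next let $\bq:=\Lambda_\eta\hat y=\Ext\zeta$. Then $L=E_n+\eps P$ with
\[
P:=\int_{\Omega_\eta}\big(\bu+\tfrac\eps2\bq\big)\cdot\bq+\int_\omega\big(\partial_t\eta+\tfrac\eps2\zeta\big)\zeta .
\]
We differentiate $P$ by the first form of \eqref{eq:transport} and insert \eqref{eq:galerkin} tested with $\hat y$. This gives
\begin{align*}
P'+\langle K'(\eta),\zeta\rangle={}&\int_{\Omega_\eta}\Big(\big(\bff_n-(\bu\cdot\nabla)\bu\big)\cdot\bq-\nabla\bu:\nabla\bq+(\bu+\eps\bq)\cdot\Ext\partial_t\eta\Big)\\
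&+\int_\omega\Big(g_n\zeta+(1+\zeta)|\partial_t\eta|^2+\eps\big(1+\tfrac12\zeta\big)\zeta\,\partial_t\eta\Big).
\end{align*}
Since $|\zeta|\le2\kappa$, Lemma~\ref{lem:ext} gives $\norm{\bq}_\infty\le c$. It also gives $\norm{\bq}_{H^1}\le c\norm{\zeta}_{H^1}$ and $\norm{\Ext\partial_t\eta}_{L^2}\le c\norm{\partial_t\eta}_{L^2}$. By \eqref{eq:poincare}, for every $\eps\le1$ the right-hand side is at most
\[
cD+c\norm{\zeta}_{H^1}\big(D^{1/2}+F^{1/2}\big).
\]
Convexity and coercivity of $K$ yield
\begin{equation}\label{eq:convex}
\langle K'(\eta),\zeta\rangle\ge K(\eta)-K_0,\qquad |\hat y|_\eta^2\le c\norm{\zeta}_{H^1}^2\le c\,(K(\eta)+K_0).
\end{equation}
By Young's inequality, $P'+\frac12K(\eta)\le c_2(D+F+K_0)$ with $c_2\ge1$ independent of $\eps$. We take $\eps=1/(4c_2)$ and use \eqref{eq:energy2} to find
\[
L'+\tfrac14D+\tfrac\eps2K(\eta)\le c\,(F+K_0).
\]
Since $L\le c\,(D+K(\eta)+K_0)$, this proves \eqref{eq:key}.
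\end{proof}

\subsection{Periodic Galerkin solutions}
We set
\begin{equation}\label{eq:small}
R:=\frac{c_*\big(TK_0+C(\bff,g)\big)}{1-e^{-\gamma T}}\qquad\text{and assume}\qquad 8c_\omega R\le c_0\kappa^2 .
\end{equation}
We have $K_0\le c(m^2+m^4)$. So if $C_0$ is small, then \eqref{eq:small} holds and $R\le c(m^2+C(\bff,g))$. Note that $K_0\le R$. By \eqref{eq:sup}, $K(\eta)\le2R$ implies $\norm{\eta}_\infty\le\kappa/2$, and this applies in particular to $\eta=m\psi$.

\begin{proposition}\label{prop:periodic}
For every $n$, the system \eqref{eq:galerkin} has a $T$-periodic solution with
\begin{equation}\label{eq:uniform}
\norm{\eta}_\infty\le\frac\kappa2,\qquad \sup_\T E_n+\int_\T D\,dt\le cR,
\end{equation}
where $c$ does not depend on $n$.
\end{proposition}

\begin{proof}
The map $(\eta,y)\mapsto(\eta,\tilde y)$ with $\tilde y:=\mathbb M(\eta)^{1/2}(y+\eps\hat y)$ is a homeomorphism of $A_n\times X_n$. In the new variables $L=K(\eta)+\frac12|\tilde y|^2$. So for $R\le r\le2R$ the set $\{L\le r\}$ becomes a non-empty compact convex subset of $A_n\times X_n$.

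Take initial values with $L(0)\le R$. As long as the solution exists and $t\le T$, \eqref{eq:key} gives
\[
L(t)\le e^{-\gamma t}R+(1-e^{-\gamma T})R\le 2R .
\]
The solution stays in a compact subset of $A_n\times X_n$, so it exists on $[0,T]$, and $L(T)\le R$. Hence the period map sends $\{L\le R\}$ continuously into itself. By Brouwer's theorem it has a fixed point.

The resulting periodic solution satisfies $K(\eta)\le L\le2R$, and $E_n\le c(L+K_0)$ by \eqref{eq:convex}. Integrating \eqref{eq:energy2} over $\T$ gives the bound on $D$.
\end{proof}

\subsection{Compactness}
Denote these solutions by $\eta_n,a_n,\bu_n$, and put $\bar\bu_n:=\chi_{\eta_n}\bu_n$. Along a subsequence, $\eta_n\to\eta$ uniformly, with $\eta\in V_K$, and $\eta_n(t)\rightharpoonup\eta(t)$ in $H^2_0(\omega)$ for every $t$. In particular $\norm{\eta}_\infty\le\kappa/2$ and $\int_\omega\eta(t)=m$. Every compact subset of $Q_\eta$ lies in $Q_{\eta_n}$ for large $n$, and every compact set disjoint from $\overline{Q_\eta}$ is eventually disjoint from $Q_{\eta_n}$.

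\begin{proposition}\label{prop:compact}
There is a weakly continuous $\bu:\T\to L^2(\R^3)$, vanishing outside $Q_\eta$, such that along a further subsequence
\[
\big(\bar\bu_n(t),\partial_t\eta_n(t)\big)\rightharpoonup\big(\bu(t),\partial_t\eta(t)\big)\quad\text{in }L^2(\R^3)\times L^2(\omega)\text{ for every }t,
\]
$\bar\bu_n\to\bu$ in $L^2(\T\times\R^3)$, and $\chi_{\eta_n}\nabla\bu_n\rightharpoonup\chi_\eta\nabla\bu$ in $L^2(\T\times\R^3)$.
\end{proposition}

\begin{proof}
\emph{Step 1: moments.} We consider the following countable family of time-independent pairs $(\bq,\xi)$, each with an open set of times $J$:
\begin{equation}\label{eq:family}
(\Ext\xi_j,\xi_j)\ \text{ with }J=\T,\qquad (\bp_k,0)\ \text{ with }J=\{t:d_k(\eta(t))>0\}.
\end{equation}
Let $b=0$ in the first case, and let $b$ be the $k$-th unit vector in the second. On each compact subset of $J$ we have $\bq=\Lambda_{\eta_n}(\xi,b)$ for all large $n$, because $d_k(\eta_n)\to d_k(\eta)$ uniformly. There, by \eqref{eq:galerkin} and \eqref{eq:transport}, the moment
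\[
\mu_n:=\int_{\R^3}\bar\bu_n\cdot\bq+\int_\omega\partial_t\eta_n\,\xi+\frac1na_n\cdot b
\]
satisfies
\begin{equation}\label{eq:moment}
\mu_n'=\int_{\Omega_{\eta_n}}\big((\bu_n\cdot\nabla)\bq\cdot\bu_n-\nabla\bu_n:\nabla\bq+\bff_n\cdot\bq\big)+\int_\omega g_n\xi-\langle K'(\eta_n),\xi\rangle-\frac1na_n\cdot b .
\end{equation}
By \eqref{eq:uniform}, $\frac1n|a_n|\le cn^{-1/2}$ and $\mu_n$ is bounded. As $\bq$ is smooth, the right-hand side of \eqref{eq:moment} is bounded in $L^2(\T)$. By the Arzel\`a-Ascoli theorem and a diagonal argument, we may assume that for each pair in \eqref{eq:family} the moments $\mu_n$ converge locally uniformly on $J$.

\emph{Step 2: weak convergence at every time.} Fix $t\in\T$. Let $H_t\subset L^2(\R^3)\times L^2(\omega)$ be the linear space of all pairs
\[
(\chi_{\eta(t)}\Ext v+\bw,\ v)\quad\text{with}\quad v\in L^2_0(\omega),\quad \dv\bw=0\text{ in }\R^3,\quad \bw=0\text{ a.e.\ outside }\Omega_{\eta(t)} .
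\]
Consider the pairs $(\chi_{\eta(t)}\bq,\xi)$, where $(\bq,\xi)$ is in \eqref{eq:family} and $t\in J$. They span a dense subspace of $H_t$. Indeed, $v$ is approximated by combinations of the $\xi_j$, and $\Ext$ is bounded on $L^2$. The field $\bw$ is approximated by Lemma~\ref{lem:inner}(a) and \eqref{eq:modes}, since every compact subset of $\Omega_{\eta(t)}$ has a rational neighbourhood inside $\Omega_{\eta(t)}$.

Let $t_n\to t$. The sequence $(\bar\bu_n(t_n),\partial_t\eta_n(t_n))$ is bounded in $L^2\times L^2$. At time $t_n$ we have $\bar\bu_n-\chi_{\eta_n}\Ext\partial_t\eta_n\in\mathcal V(\Omega_{\eta_n})$, and $\chi_{\eta_n(t_n)}\to\chi_{\eta(t)}$ almost everywhere. So every weak limit point lies in $H_t$. By Step 1, its scalar products with the dense family above are the numbers $\lim\mu_n(t)$, which determine it uniquely.

Thus the whole sequence converges weakly to a limit $(\bu(t),v(t))$ that does not depend on the choice of $t_n\to t$. This independence implies that $(\bu,v)$ is weakly continuous in $t$. Dominated convergence shows that $v$ is a representative of $\partial_t\eta$, and we use it from now on.

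\emph{Step 3: strong convergence.} The sequence $\chi_{\eta_n}\nabla\bu_n$ is bounded in $L^2$. Any weak limit point equals $\nabla\bu$ in $Q_\eta$ and vanishes outside $\overline{Q_\eta}$. This gives the last assertion.

Let $I$ be an interval and $B$ a ball with $\overline I\times\overline B\subset Q_\eta$, and let $\delta>0$. Expansion in Neumann eigenfunctions gives an orthogonal projection $\Pi$ of finite rank in $L^2(B)$ such that, for large $n$,
\[
\int_I\norm{\bu_n-\bu}^2_{L^2(B)}\le\int_I\norm{\Pi(\bu_n-\bu)}^2_{L^2(B)}+\delta\int_I\norm{\nabla(\bu_n-\bu)}^2_{L^2(B)} .
\]
The first term on the right tends to zero by Step 2 and dominated convergence. The second is at most $c\delta$. So $\bu_n\to\bu$ in $L^2_{\rm loc}(Q_\eta)$. All $\bar\bu_n$ are supported in one bounded set and $\partial Q_\eta$ is a null set, so $\bar\bu_n\to\bu$ in measure. Finally, by \eqref{eq:uniform} and Lemma~\ref{lem:flat}(a),
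\[
\int_\T\norm{\bar\bu_n}_{L^3}^3\le\sup_\T\norm{\bar\bu_n}_{L^2}\int_\T\norm{\bar\bu_n}^2_{L^4}\le c .
\]
Vitali's theorem gives convergence in $L^2(\T\times\R^3)$.
\end{proof}

\subsection{The limit $n\to\infty$ and the proof of Theorem~\ref{thm:main}}
\begin{proof}
\emph{Step 1: estimates and boundary values.} The bound \eqref{eq:bound} follows from \eqref{eq:uniform}, \eqref{eq:poincare} and weak lower semicontinuity. Integrating \eqref{eq:energy} over $\T$ gives
\[
\int_{Q_{\eta_n}}|\nabla\bu_n|^2\le\int_{\T\times\R^3}\bff_n\cdot\bar\bu_n+\int_{\T\times\omega}g_n\partial_t\eta_n ,
\]
and \eqref{eq:ineq} follows in the limit. Also $\dv\bu=0$ in $Q_\eta$.

The maps $\Phi_{\eta_n}$ converge uniformly to $\Phi_\eta$, and they change volumes by a factor of at most $2$. Approximating $\bu$ in $L^2$ by continuous functions, we get $\bu_n\circ\Phi_{\eta_n}\to\bu\circ\Phi_\eta$ in $L^2(\T\times\Omega)$. By Lemma~\ref{lem:flat}(a) the convergence also holds weakly in $L^2(\T;W^{1,12/7}(\Omega))$. So the traces on $\partial\Omega$ converge weakly, and $(\bu,\partial_t\eta)$ is compatible for a.e.\ $t$.

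\emph{Step 2: the equation for special test pairs.} Let $(\bq,\xi)$ and $J$ be as in \eqref{eq:family}, and let $\alpha\in C_c^1(J)$. We multiply \eqref{eq:moment} by $\alpha$ and integrate by parts. Proposition~\ref{prop:compact} and the weak continuity of $K'$ allow us to pass to the limit, which gives
\begin{equation}\label{eq:tensor}
\Res(\alpha\bq,\alpha\xi)=0 .
\end{equation}
To extend this identity, recall that $|\bu|^2\in L^1_tL^2_x$. Therefore $\Res(\bq_i,\xi_i)\to\Res(\bq,\xi)$ whenever $\bq_i\to\bq$ in $H^1(Q_\eta)$, $\nabla\bq_i$ is bounded in $L^\infty_tL^2_x$, and $\xi_i\to\xi$ in $L^2_tH^2_x\cap H^1_tL^2_x$. All approximations below converge in this sense.

If $\xi\in C^1(\T;Y)$, its orthogonal projections onto $Y_n$ converge to $\xi$ in $C^1(\T;Y)$. So \eqref{eq:tensor}, Lemma~\ref{lem:ext} and mollification in time give
\begin{equation}\label{eq:plate}
\Res(\Ext\xi,\xi)=0\qquad\text{for all }\xi\in V_K\text{ with }\textstyle\int_\omega\xi(t)\equiv0 .
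\end{equation}
Next we claim that
\begin{equation}\label{eq:interior}
\Res(\bp,0)=0\qquad\text{for all solenoidal }\bp\in C_c^\infty(Q_\eta).
\end{equation}
By a partition of unity in time, we may assume that $\supp\bp\subset I\times U\subset Q_\eta$, with $I$ an open interval and $U$ rational. Project $\bp(t)$ orthogonally in $H^1$ onto the span of the first $N$ modes $\bp_k$ that lie in $\mathcal V(U)$. Then \eqref{eq:tensor} applies to the projections, and by \eqref{eq:modes} they converge to $\bp$ in $C^1_tH^1_x$. This proves \eqref{eq:interior}.

\emph{Step 3: general test pairs.} Let $(\bq,\xi)$ be any test pair. The field $\bq-\theta(z)\xi\be$ has zero boundary values. By Lemma~\ref{lem:flat}(b), its extension by zero lies in $H^1(\T\times\R^3)$. So for a.e.\ $t$
\[
0=\int_{\Omega_\eta}\dv\big(\bq-\theta\xi\be\big)=-\int_\omega\xi\int_{-4\kappa}^{\eta}\theta'\,dz\,dx'=-\int_\omega\xi .
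\]
Hence $\Ext\xi$ is defined, and $\bw:=\bq-\Ext\xi$ is solenoidal with zero boundary values. By Lemmas~\ref{lem:flat}(b) and~\ref{lem:inner}(b), $\bw$ is a limit of solenoidal fields in $C_c^\infty(Q_\eta)$. So $\Res(\bw,0)=0$ by \eqref{eq:interior}. Adding \eqref{eq:plate}, we conclude that $\Res(\bq,\xi)=0$.
\end{proof}

\section{Appendix}

\subsection{A divergence-free extension operator}
We use Bogovski\u{\i}'s theorem in the following form; see \cite[Section III.3]{Ga11} or \cite{BS90}. On the bounded Lipschitz domain $\omega$ there is a linear operator $\mathcal B$, defined on functions of mean zero, with $\dv\mathcal B\xi=\xi$. It is bounded from $L^p(\omega)$ to $W^{1,p}_0(\omega;\R^2)$ for every $1<p<\infty$, and it maps functions in $C_c^\infty(\omega)$ to fields in $C_c^\infty(\omega;\R^2)$.

\begin{lemma}\label{lem:ext}
For $\xi\in L^2_0(\omega)$ define
\[
\Ext\xi(x',z):=\big(-\theta'(z)\,\mathcal B\xi(x'),\ \theta(z)\,\xi(x')\big).
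\]
This field is solenoidal in $\R^3$, equals $\xi\be$ for $|z|\le\kappa$, and vanishes near $\Gamma$. It belongs to $\mathcal V(\R^3)$ if $\xi\in C_c^\infty(\omega)$. The operator $\Ext$ is bounded from $L^2$ to $L^2$, from $H^1_0$ to $H^1$, and from $L^\infty$ to $L^\infty$.
\end{lemma}

\begin{proof}
The divergence is $-\theta'\xi+\theta'\xi=0$. The $L^\infty$ bound follows from $W^{1,4}_0(\omega)\subset L^\infty(\omega)$. The other claims are immediate from the formula.
\end{proof}

\subsection{Traces and Sobolev embedding on moving domains}
Part (a) of the next lemma is well known; compare \cite{LR14}.

\begin{lemma}\label{lem:flat}
(a) If $\eta\in H^2_0(\omega)$, $|\eta|\le\kappa$ and $w\in H^1(\Omega_\eta)$, then
\[
\norm{w}_{L^4(\Omega_\eta)}+\norm{w\circ\Phi_\eta}_{W^{1,12/7}(\Omega)}\le c\big(1+\norm{\eta}_{H^2}\big)\norm{w}_{H^1(\Omega_\eta)} .
\]
(b) Let $\eta\in V_K$ with $|\eta|\le\kappa$. If $w\in H^1(Q_\eta)$ has zero boundary values for a.e.\ $t$, then its extension by zero belongs to $H^1(\T\times\R^3)$.
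\end{lemma}

\begin{proof}
Let $\Phi$ be $\Phi_\eta$ or $\Phi_\eta^{-1}$. It has the form $(x',z)\mapsto(x',S(z,\eta))$, where $S$ is smooth with bounded gradient and $\frac12\le\partial_zS\le2$. By Fubini's theorem, composition with $\Phi$ is bounded on every $L^p$. For smooth $w$ and $\partial\in\{\partial_t,\partial_1,\partial_2\}$ the chain rule gives
\[
|\partial_z(w\circ\Phi)|\le2|\partial_zw|\circ\Phi,\qquad |\partial(w\circ\Phi)|\le|\partial w|\circ\Phi+c\,|\partial\eta|\,\big(|\partial_zw|\circ\Phi\big).
\]
We have $\partial\eta\in L^2$. So local mollification shows that, on bounded open sets, composition with $\Phi$ preserves the class
\[
\mathcal W:=\{w\in W^{1,1}:\ \partial_zw\in L^2\},
\]
and that the two inequalities hold in this class.

Part (a) follows from H\"older's inequality with $\frac7{12}=\frac12+\frac1{12}$ and the embeddings $H^2(\omega)\subset W^{1,12}(\omega)$ and $W^{1,12/7}(\Omega)\subset L^4(\Omega)$.

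In (b), the function $w\circ\Phi_\eta$ belongs to $\mathcal W$ on the cylinder $\T\times\Omega$ and has zero trace. So its extension by zero belongs to $\mathcal W$. Composing with $\Phi_\eta^{-1}$, we see that the extension of $w$ by zero lies in $W^{1,1}(\T\times\R^3)$. As $\partial Q_\eta$ is a null set, its gradient is $\chi_\eta\nabla_{t,x}w\in L^2$.
\end{proof}

By (a) and density of $C_c^\infty(\omega)$, for $\xi\in H^1_0(\omega)$ the field $\theta\xi\be$ has boundary values $\xi\be$ on $M$ and $0$ on $\Gamma$. If $\xi$ has mean zero, the same holds for $\Ext\xi$.

\subsection{Approximation by compactly supported fields}

\begin{lemma}\label{lem:inner}
(a) Let $\eta\in H^2_0(\omega)$ with $|\eta|\le\kappa$. Every solenoidal $\bw\in L^2(\R^3)$ that vanishes a.e.\ outside $\Omega_\eta$ is an $L^2$-limit of fields in $\mathcal V(\Omega_\eta)$.

(b) Let $\eta\in V_K$ with $|\eta|\le\kappa$. Let $\bw\in H^1(\T\times\R^3)\cap L^\infty(\T;H^1(\R^3))$ be solenoidal and vanish a.e.\ outside $Q_\eta$. Then $\bw$ is the limit in $H^1(\T\times\R^3)$ of solenoidal fields in $C_c^\infty(Q_\eta)$ that are bounded in $L^\infty(\T;H^1(\R^3))$.
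\end{lemma}

\begin{proof}
The set $\overline\omega\times[-\kappa,\kappa]$ meets $\partial\Omega$ only in $M$, where $\nu=\be$. So a partition of unity gives a field $\mathbf V\in C_c^\infty(\R^3;\R^3)$ with $\mathbf V=\be$ near this set and $\mathbf V\cdot\nu>0$ on $\partial\Omega$. Let $\Psi_s$ be its flow, which does not depend on $\eta$.

A trajectory through a point of $\partial\Omega_\eta$ lies in $\Omega_\eta$ just before, and outside $\overline{\Omega_\eta}$ just after. On the graph this holds because the trajectory is vertical, and on $\Gamma$ because $\mathbf V\cdot\nu>0$. A backward trajectory that starts in $\overline{\Omega_\eta}$ therefore enters $\Omega_\eta$ at once and cannot return to the boundary. Thus $\Psi_{-s}(\overline{\Omega_\eta})\subset\Omega_\eta$ for all $s>0$. Put
\[
\bw_s:=(\det\nabla\Psi_s)\,(\nabla\Psi_s)^{-1}\,(\bw\circ\Psi_s).
\]
By Piola's identity, $\dv\bw_s=(\det\nabla\Psi_s)\,(\dv\bw)\circ\Psi_s=0$.

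In case (a), $\bw_s$ is supported in the compact subset $\Psi_{-s}(\overline{\Omega_\eta})$ of $\Omega_\eta$. In case (b), it is supported in the image of $\overline{Q_\eta}$ under $(t,x)\mapsto(t,\Psi_{-s}x)$, which is a compact subset of $Q_\eta$ because $\eta$ is continuous.

As $s\to0$ we have $\Psi_s\to\mathrm{id}$ in $C^2$. So the time-independent operators $\bw\mapsto\bw_s$ are uniformly bounded on $L^2(\R^3)$ and on $H^1(\R^3)$, and they converge strongly to the identity on both spaces. It remains to mollify $\bw_s$, in $x$ in case (a) and in $(t,x)$ in case (b).
\end{proof}

\end{document}
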